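\documentclass[12pt,leqno]{amsart}
\usepackage[a4paper,margin=78pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nn}{\underline{n}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\GC}{GC}
\DeclareMathOperator{\AGM}{AGM}
\DeclareMathOperator{\proj}{Proj}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{fact}[Def]{Fact}
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\title{Curvature Convergence of Goldberg--Coxeter Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the harmonic realizations of the Goldberg--Coxeter subdivisions of a periodic $3$-valent surface graph. Whenever the limiting harmonic map is an immersion, we estimate the error of the discrete curvatures at every vertex and compute their limits on the non-hexagonal faces. The curvatures converge uniformly if and only if all these faces sit at flat points. For the Mackay crystal the limit is the Schwarz $P$ surface, but the absolute mean curvature on the octagons tends to an explicit constant $0.7999\ldots$. Nevertheless, every triply periodic minimal surface is a limit of harmonic graphs made of hexagons and heptagons, with uniform convergence of the curvatures.
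\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the smooth limits of discrete surfaces. M.~Kotani, H.~Naito and T.~Omori \cite{KNO} defined a mean curvature $H$ and a Gauss curvature $K$ for $3$-valent graphs in $\R^3$, and refined such graphs by the Goldberg--Coxeter (GC) construction. They proved that the curvatures converge for carbon nanotubes, where all faces are hexagons \cite[Theorem 6.7]{KNO}. Their general statement \cite[Proposition 6.1]{KNO} assumes the convergence of the positions, the normals and the Weingarten maps. For the Mackay crystal \cite{MT}, their computations suggested that the standard realizations of the subdivisions approach the Schwarz $P$ surface, while $H$ fails to converge to zero on the octagons \cite[Section 6.3]{KNO}.

Several convergence results are now available. C.~Tao \cite{Tao} and Kotani--Naito--Tao \cite{KNT} proved Hausdorff convergence for a different, local, way of realizing the subdivisions. Kotani and Naito \cite{KN} approximated minimal surfaces such as Enneper's, including their curvatures, by a Weierstrass formula on planar graphs; they point out that their surfaces need not close up globally. For closed surfaces, the theorem of A.~Bobenko and M.~Skopenkov on discrete Abelian integrals \cite{BS} (see also \cite{Gu}) essentially contains the uniform convergence of the \emph{positions} of harmonic realizations, without a rate. These works do not determine the curvatures of periodic harmonic realizations near the non-hexagonal faces, or \emph{defects}, which are unavoidable in genus at least two.

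We determine them for all surface graphs whose limiting harmonic map is an immersion, and for all parameters $(k,\ell)$. Positions and normals converge at the rate $h^{6/N}$, where $h$ is the mesh and $N$ is the size of the largest face. The error in the curvatures at $m$ steps from an $n$-gon decays like $m^{-\min(1,12/n)}$. The exponents for the positions and for the decay are optimal (Theorem \ref{thm:main}). The curvatures converge uniformly exactly when all defects are flat points of the limit (Theorem \ref{thm:criterion}), which is impossible if $N\le 8$ (Corollary \ref{cor:eight}). In Section \ref{sec:minimal} we prove both observations of \cite{KNO} on the Mackay crystal, and find that on the octagons
\[
|H|\longrightarrow \frac{(2\pi)^{3/2}}{9\,\Gamma(3/4)^2\AGM(1,2)}\approx 0.79995,
\]
where $\AGM$ is the arithmetic-geometric mean (Theorem \ref{thm:mackay}).

The obstruction thus lies in the location of the defects, and it can be removed by moving them. We exhibit one graph whose subdivisions converge to the $P$, $D$ and gyroid surfaces with uniformly convergent curvatures (Proposition \ref{prop:PDG}). Finally we approximate \emph{every} triply periodic minimal surface in this strong sense, using only hexagons and heptagons (Theorem \ref{thm:all}).

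The proofs rest on an explicit model of a single defect, built in Section \ref{sec:cone}. It plays the role which the characteristic map \cite{Re} plays for subdivision surfaces. To construct it we integrate discrete exponential functions, a method taken from \cite{Ke,BMS,Du}.

\section{Discrete surfaces and harmonic functions}

\subsection{Curvatures}
Let $\Phi$ map the vertices of a $3$-valent graph on an oriented surface to $\R^3$, and extend it linearly to the edges. We always write $x_1,x_2,x_3$ for the neighbors of a vertex $x$, in counterclockwise order. We call $\Phi$ \emph{nondegenerate} at $x$ if the points $\Phi(x_i)$ are affinely independent. They then determine an oriented tangent plane with unit normal $\nn(x)$. The \emph{Weingarten map} is given on this plane by
\[
S(x)\bigl(\Phi(x_i)-\Phi(x_j)\bigr)=-\proj\bigl[\nn(x_i)-\nn(x_j)\bigr],
\]
where $\proj$ is the orthogonal projection to the plane. The curvatures are $H=\frac12\operatorname{tr}S$ and $K=\det S$ \cite[Proposition 3.8]{KNO}. To compare Weingarten maps we extend them by zero on the normal line. Injectivity of $\Phi$, which is part of the definition of a discrete surface in \cite{KNO}, will be discussed separately.

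\begin{Def}
Let $T$ be a nondegenerate map to $\C=\R^2$, and $U$ a real or complex function on the vertices. The \emph{slope} $\sigma(x)$ and the \emph{Hessian} $G_x=G_x[T,U]$ are the $\R$-linear and $\R$-bilinear forms on $\C$ defined by
\[
\sigma(x)\bigl(T(x_i)-T(x_j)\bigr)=U(x_i)-U(x_j),\quad
G_x\bigl(T(x_i)-T(x_j),\cdot\bigr)=\sigma(x_i)-\sigma(x_j).
\]
For smooth $T_0,U_0$, we write $\sigma_0$ and $G_0$ for the differential and the Hessian of $U_0\circ T_0^{-1}$.
\end{Def}

For real $\sigma$ and $G$, define an endomorphism $\mathcal S(\sigma,G)$ of the graph of $\sigma$ by
\[
\langle \mathcal S(\sigma,G)(u,\sigma u),(v,\sigma v)\rangle=G(u,v)/\sqrt{1+|\sigma|^2}.
\]
It is smooth in $\sigma$ and linear in $G$, and $\mathcal S(\sigma_0,G_0)$ is the classical Weingarten map.

\begin{Lem}\label{lem:graph}
Let $\Phi=(T,U)$ take values in $\C\times\R$, with $T$ nondegenerate and orientation preserving. If the triangle $T(x_1)T(x_2)T(x_3)$ has inradius $l$, then
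\[
S(x)=\mathcal S(\sigma(x),G_x)+O\Bigl(l^{-1}\max_i|\sigma(x_i)-\sigma(x)|^2\Bigr).
\]
\end{Lem}
\begin{proof}
Since $\nn=(-\sigma,1)/\sqrt{1+|\sigma|^2}$, we have
\[
-\langle \nn(x_i),(v,\sigma(x)v)\rangle=(\sigma(x_i)-\sigma(x))v\big/\sqrt{1+|\sigma(x_i)|^2}.
\]
Replace $x_i$ by $x$ in the denominator, and subtract the same formula for $x_j$.
\end{proof}

\subsection{Harmonic functions on the hexagonal lattice}
Let $\omega=e^{\pi\ii/3}$. The hexagonal lattice $Y$ has vertex set $\Z[\omega]\setminus(1+\omega)\Z[\omega]$ and edges of length one. For $n\ge3$, lift $Y$ to the universal cover of $\C\setminus\{0\}$ and divide by the rotation through $n\pi/3$. This gives a graph $Y_n$ on a flat cone, with an $n$-gon around the apex. We put
\[
\gamma=6/n,\qquad \beta=\min(1,2\gamma),\qquad \tau=\min(2,2\gamma).
\]
If $x$ is the flat coordinate, then $w=x^\gamma$ is a conformal coordinate on the cone.

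We work on $hY_n$, for a mesh $h>0$. A \emph{disc} is either a flat disc or a disc centered at the apex. Let $\Delta f(x)=\sum_i(f(x_i)-f(x))$; on a disc it is considered at those vertices whose neighbors lie in the disc. We call $f$ \emph{discrete harmonic} if $\Delta f=0$. Let $Df(x)$ be the differential of the affine function which agrees with $f$ at $x_1,x_2,x_3$.

Put $\widehat f=f+\frac16\Delta f$. Then $\Delta\widehat f(x)=\frac16\sum_y(f(y)-f(x))$, where $y$ runs over the six second neighbors of $x$. If $F$ is harmonic on a flat unit disc, Taylor's formula therefore gives, on smaller discs,
\begin{equation}\label{eq:hat}
\Delta F=O(h^3\sup|F|),\qquad \Delta\widehat F=O(h^6\sup|F|).
\end{equation}

\begin{fact}\label{fact}
(a) On a disc of radius $R$, every $f$ differs from a discrete harmonic function by at most $R^2h^{-2}\sup|\Delta f|$.

(b) Let $f$ be discrete harmonic with $|f|\le1$ on a flat unit disc. On smaller discs, its increments along edges are $O(h)$, and its second differences on each of the two triangular sublattices are $O(h^2)$.

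(c) A bounded sequence of discrete harmonic functions on a disc, with $h\to0$, has a subsequence converging locally uniformly to a function which is harmonic in the conformal coordinate.
\end{fact}
\begin{proof}
Part (a) follows from the maximum principle and $\Delta|x|^2=3h^2$. In (b), $f$ is harmonic for the simple random walk on each sublattice. Apply the difference estimate \cite[Theorem 6.3.8]{LL} once and twice, and use that $f(x)$ is the mean of the $f(x_i)$. On flat discs, (c) follows from (b), summation by parts and Weyl's lemma. At the apex the singularity of the bounded limit is removable, and the maximum principle on small discs gives uniform convergence there.
\end{proof}

\begin{Lem}\label{lem:compare}
Consider a flat unit disc of mesh $\delta$ centered at a vertex $x$. Let $T_0,U_0$ be harmonic and $T,U$ discrete harmonic on it, with
\[
|T_0|,\ \|dT_0(x)^{-1}\|\le C_0,\quad |U_0|\le A,\quad |T-T_0|\le\eta,\quad |U-U_0|\le\eta'.
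\]
If $\delta+\eta$ is small in terms of $C_0$, then $T$ is nondegenerate at $x$ and its neighbors, with the orientation of $T_0$, and for some $C=C(C_0)$,
\begin{align}
\|G_x[T,U]-G_x[T_0,U_0]\|&\le C(A\delta^2+A\eta+\eta'),\label{eq:c1}\\
|\sigma(x)-\sigma_0(x)|+\|G_x[T,U]-G_0(x)\|&\le C(A\delta+A\eta+\eta'),\label{eq:c2}\\
|\sigma(x_i)-\sigma(x)|&\le C\delta(A+\eta').\label{eq:c3}
\end{align}
\end{Lem}
\begin{proof}
Let $(f,F)$ be $(T,T_0)$ or $(U,U_0)$. By \eqref{eq:hat} and Fact \ref{fact}(a), on a smaller disc $f-F=f_0+\frac16\Delta F+O(\delta^4\sup|F|)$ with $f_0$ discrete harmonic. On each sublattice, $\Delta F$ is the restriction of a smooth function whose $C^2$ norm is $O(\delta^3\sup|F|)$. Hence Fact \ref{fact}(b) gives, for $y\in\{x,x_1,x_2,x_3\}$,
\begin{multline}\label{eq:D}
\|D(f-F)(y)\|+\delta^{-1}\|D(f-F)(x_i)-D(f-F)(x_j)\|\\
\le C\bigl(\sup|f-F|+\delta^2\sup|F|\bigr).
\end{multline}
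The stars of the $x_i$ are translates of each other, so Taylor's formula gives
\begin{align*}
DF(y)&=dF(x)+O(\delta\sup|F|),\\
DF(x_i)-DF(x_j)&=d^2F(x)(x_i-x_j)+O(\delta^2\sup|F|).
\end{align*}
Since $\sigma=DU\circ(DT)^{-1}$ and $T(x_i)-T(x_j)=DT(x)(x_i-x_j)$, these estimates imply nondegeneracy, \eqref{eq:c1} and \eqref{eq:c2}. They also show $|\sigma(x_i)-\sigma(x_j)|\le C\delta(A+\eta')$. By harmonicity, $\sigma(x)$ and $\sigma(x_j)$ both send $T(x_j)-T(x)$ to $U(x_j)-U(x)$. Evaluating $\sigma(x_i)-\sigma(x)$ on these three vectors proves \eqref{eq:c3}.
\end{proof}

\section{Harmonic surfaces with one defect}\label{sec:cone}

\subsection{Power functions}
Let $(e_1,e_2,e_3)=(1,\omega^2,\omega^4)$. A vertex of $Y$ is uniquely written as $\xi=\sum m_ie_i$, with integers $m_i$ whose sum is $\varepsilon=\varepsilon(\xi)=\pm1$. Its neighbors are $\xi+\varepsilon e_i=\xi-\varepsilon e_j-\varepsilon e_k$, where $\{i,j,k\}=\{1,2,3\}$. The discrete exponential function is
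\[
\mathcal E_\xi(\mu)=t_1^{m_1}t_2^{m_2}t_3^{m_3},\qquad t_i=\frac{\mu+e_i}{\mu-e_i}.
\]
It is discrete harmonic in $\xi$, because $\sum_{j<k}t_jt_k=\sum_{j<k}(t_jt_k)^{-1}=3$. Its poles are the points $\operatorname{sgn}(m_i)e_i$ with $m_i\neq0$. They lie in the half-plane $\Re(\mu\bar\xi)>0$, since $\Re(e_i\bar\xi)=(3m_i-\varepsilon)/2$.

\begin{Def}
For $\alpha>0$ and a vertex $\xi$ with a chosen argument, put
\[
P_\alpha(\xi)=\frac{\Gamma(1+\alpha)}{2^\alpha}\sum\operatorname{Res}\bigl(\mathcal E_\xi(\mu)\mu^{\alpha-1}\bigr).
\]
The sum is over the poles of $\mathcal E_\xi$, and the branch is $|\arg\mu-\arg\xi|<\pi$.
\end{Def}

The arguments of adjacent vertices differ by at most $\pi/3$, so their branches agree at all the poles involved. Thus $P_\alpha$ is discrete harmonic. From $\mathcal E_{\omega\xi}(\omega\mu)=\mathcal E_\xi(\mu)$ we get $P_\alpha(\omega\xi)=e^{\pi\ii\alpha/3}P_\alpha(\xi)$. In particular $P_{j\gamma}$ is a function on $Y_n$ for $j=1,2,\dots$.

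\begin{Prop}\label{prop:power}
Let $d_\alpha=4^{-\alpha}\Gamma(1+\alpha)/\Gamma(1-\alpha)$. Then
\[
P_\alpha(\xi)=\xi^\alpha+d_\alpha\bar\xi^{-\alpha}+O(|\xi|^{\alpha-2}).
\]
\end{Prop}
\begin{proof}
We may assume $R=|\xi|\ge2$. Put $u=\xi/R$ and $E(\lambda)=\mathcal E_\xi(u/\lambda)$. Then $E(\lambda)=\prod_a(1+a\lambda)/(1-a\lambda)$ has an odd number $O(R)$ of factors, where $|a|=1$, $\Re a>0$ and $\sum a=R$. Integrating around the slit disc $|\mu|<R$ and substituting $\mu=u/\lambda$, we obtain
\[
P_\alpha(\xi)=\frac{\Gamma(1+\alpha)u^\alpha}{2^\alpha}\,I,\qquad I=\frac1{2\pi\ii}\int E(\lambda)\lambda^{-\alpha-1}d\lambda .
\]
The path is the Hankel contour formed by the circle $|\lambda|=1/R$ and both sides of $(-\infty,-1/R]$. The two sides contribute $-\frac{\sin\pi\alpha}{\pi}\int_{1/R}^\infty E(-t)t^{-\alpha-1}dt$.

For $|\lambda|\le1/2$ we have $\log E(\lambda)=2R\lambda+O(R|\lambda|^3)$. For $t>0$, the inequality $(1-y)/(1+y)\le e^{-2y}$ with $y=2t\Re a/(1+t^2)$ gives $|E(-t)|\le e^{-2Rt/(1+t^2)}$. Hence
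\begin{equation}\label{eq:E}
|E(-t)-e^{-2Rt}|\le CRt^3e^{-Rt}\qquad(0<t\le1),
\end{equation}
and $E(\lambda)-e^{2R\lambda}=O(R^{-2})$ on the circle. By Hankel's formula, the part $|\lambda|\le1$ contributes $(2R)^\alpha/\Gamma(1+\alpha)+O(R^{\alpha-2})$ to $I$. Since $E(-1/t)=-\overline{E(-t)}$, estimate \eqref{eq:E} shows that the rest contributes $\frac{\sin\pi\alpha}{\pi}\Gamma(\alpha)(2R)^{-\alpha}+O(R^{-\alpha-2})$. Euler's reflection formula finishes the proof.
\end{proof}

\subsection{The plane realization}
To define curvatures near a defect we need nondegeneracy at every vertex of $Y_n$. The following argument adapts those of Tutte \cite{Tu} and Floater \cite{Fl} to an infinite graph.

\begin{Prop}\label{prop:tutte}
The map $P_\gamma\colon Y_n\to\C$ is nondegenerate, orientation preserving and injective. Its faces are strictly convex polygons which tile $\C$.
\end{Prop}
\begin{proof}
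Define $Q$ on the vertices of the dual triangulation by $Q(v)-Q(v')=\ii\sqrt3\,(P_\gamma(y)-P_\gamma(x))$, where $v,v'$ are the faces to the left and right of the edge $(x,y)$. This is consistent because $\Delta P_\gamma=0$. Summing around a face shows that $Q$ has the mean value property at every vertex, including the apex. Extend $Q$ affinely to the triangles. On the triangle with center $x$ we have $dQ=\ii\circ DP_\gamma(x)\circ\ii^{-1}$. So Proposition \ref{prop:power} and \eqref{eq:D}, after rescaling, give
\begin{equation}\label{eq:Q}
dQ=dw+o(|\xi|^{\gamma-1}),\qquad Q=w+o(|\xi|^\gamma).
\end{equation}

Let $f=\Re(aQ)$ with $a\ne0$, and let $t\in\R$. By the maximum principle, all components of $\{f>t\}$ and $\{f<t\}$ are unbounded. By \eqref{eq:Q}, each of these two sets meets every large circle about the apex in a single arc. Hence both sets are connected.

Suppose that $Q$ is degenerate on a triangle. Then some such $f$ equals a constant $t$ on it. Let $Z$ be a maximal edge-connected union of triangles on which $f=t$. It is finite by \eqref{eq:Q}, so its boundary has at least three vertices. Each of them has a neighbor with $f\neq t$, and therefore neighbors in both $\{f>t\}$ and $\{f<t\}$. Joining these three vertices inside $Z$, inside $\{f>t\}$ and inside $\{f<t\}$ draws $K_{3,3}$ in the plane, which is impossible.

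Suppose next that two triangles with a common edge $vv'$ are mapped with opposite orientations. Choose $f$ equal to $t$ on $vv'$ and larger inside both triangles. Both $v$ and $v'$ have neighbors in $\{f<t\}$, so $vv'$ extends to a Jordan curve in $\{f\le t\}$. This curve separates the two triangles, contrary to the connectedness of $\{f>t\}$.

Thus $Q$ is an orientation-preserving branched covering. It has degree one by \eqref{eq:Q}, so it is a homeomorphism. Consequently the vectors $Q(v')-Q(v)$, for $v'$ adjacent to $v$, turn once around the origin with successive angles in $(0,\pi)$. Up to a common factor they are the edges of the face $v$ under $P_\gamma$, which is therefore strictly convex. Each $DP_\gamma(x)$ preserves orientation, so three faces fit together at each vertex. Hence $P_\gamma$ extends to a proper local homeomorphism from the cone to $\C$, which must be a homeomorphism.
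\end{proof}

\subsection{Curvatures of the model}
We can now define, for every $\xi\in Y_n$,
\[
B_\xi=G_\xi\bigl[P_\gamma,\tfrac12P_{2\gamma}\bigr].
\]
Its smooth counterpart is the Hessian $(u,v)\mapsto uv$ of $w^2/2$. Put $\theta=2\pi/n$, $c=\cos\theta$, $s=\sin\theta$ and $b=\Gamma(1+2\gamma)/(2\Gamma(1+\gamma)^2)$.

\begin{Prop}\label{prop:ring}
On the central $n$-gon, $B_{\omega^j}(e^{\ii j\theta}u,e^{\ii j\theta}v)=e^{2\ii j\theta}B_1(u,v)$. Moreover $B_1(1,1)=b_{11}$, $B_1(\ii,\ii)=-b_{22}$, $B_1(1,\ii)=\ii b_{12}$ and $B_1(\ii,1)=\ii b_{21}$, where
\begin{align*}
b_{11}&=\frac b3(1+2c)(1+c), & b_{22}&=b(1+2c)(1-c),\\
b_{12}&=\frac{bs}{2\sqrt3\gamma-3s}+\frac b3(1-2c)(1+c), & b_{21}&=bc(1+2c).
\end{align*}
\end{Prop}
\begin{proof}
The first assertion is rotational symmetry. We have $\mathcal E_1=\frac{\mu+1}{\mu-1}$ and $\mathcal E_{2+\omega}=(\frac{\mu+1}{\mu-1})^2\frac{\mu+\omega}{\mu-\omega}$. Taking residues gives $P_\alpha(1)=2^{1-\alpha}\Gamma(1+\alpha)$. Together with harmonicity at $1$, it gives for $p_\alpha=P_\alpha/P_\alpha(1)$
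\begin{gather*}
p_\alpha(\omega^{\pm1})=e^{\pm\pi\ii\alpha/3},\qquad p_\alpha(2)=3-2\cos(\pi\alpha/3),\\
p_\alpha(2+\omega^{\pm1})=4\pm2\sqrt3\,\ii\alpha-3e^{\pm\pi\ii\alpha/3}.
\end{gather*}
Thus $B_1=b\,G_1[p_\gamma,\frac12p_{2\gamma}]$. The slopes of this last pair at the neighbors of $1$ are
\begin{gather*}
\sigma(\omega^{\pm1})v=\tfrac12\bigl((1+2c)e^{\pm\ii\theta}v+e^{\pm3\ii\theta}\bar v\bigr),\\
\sigma(2)(1)=1+c,\qquad \sigma(2)(\ii)=\ii\Bigl(1+\frac{3s(1-c)}{2\sqrt3\gamma-3s}\Bigr).
\end{gather*}
By the definition of the Hessian,
\[
G_1(\ii,\cdot)=\frac{\sigma(\omega)-\sigma(\omega^{-1})}{2s},\qquad
G_1(1,\cdot)=\frac{2\sigma(2)-\sigma(\omega)-\sigma(\omega^{-1})}{6(1-c)}.
\]
Substitute $\sin3\theta=s(4c^2-1)$ and $\cos3\theta=4c^3-3c$.
\end{proof}

\begin{Prop}\label{prop:decay}
Let $B'_\xi(u,v)=B_\xi(u,v)-uv$. Then $\|B'_\xi\|\le C|\xi|^{-\beta}$. If $n\ne6$ and $q\in\C\setminus\{0\}$, then $\limsup_{|\xi|\to\infty}|\xi|^\beta\|\Re(qB'_\xi)\|>0$.
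\end{Prop}
\begin{proof}
Let $R=|\xi|$, $T_0=w+d_\gamma/\bar w$ and $U_0=w^2/2$. Rescale the disc of radius $R/2$ about $\xi$ to unit size, and divide $T_0$ by $R^\gamma$ and $U_0$ by $R^{2\gamma}$; this does not change the Hessians. Proposition \ref{prop:power} and \eqref{eq:c1} give $B_\xi=G_\xi[T_0,U_0]+O(R^{-2}+R^{-4\gamma})$. Since $U_0=T_0^2/2-d_\gamma T_0/\overline{T_0}+O(R^{-2\gamma})$, with the corresponding bounds on derivatives,
\[
G_0(u,v)=uv+d_\gamma\bigl(\bar w^{-2}(u\bar v+\bar uv)-2w\bar w^{-3}\bar u\bar v\bigr)+O(R^{-4\gamma}).
\]
By Taylor's formula, $G_\xi[T_0,U_0]-G_0$ is $R^{-1}$ times a smooth function of the rescaled $3$-jets, up to $O(R^{-2})$. We may therefore compute it with $w$ in place of $T_0$, at the cost of $O(R^{-1-2\gamma})$. For holomorphic $F$ we have $DF(y)v=F'v+\frac12\varepsilon(y)F''\bar v$, up to derivatives of order at least four. So the slope of $(w,w^2/2)$ is
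\[
\sigma(y)v=wv+\tfrac12\varepsilon(y)\bigl(w'^2/\overline{w'}\bigr)\bar v+O(R^{\gamma-2}),
\]
and the differences of the error term on a sublattice are $O(R^{\gamma-3})$. Taking differences over the neighbors of $\xi$, where $\varepsilon(y)=-\varepsilon(\xi)$, we find
\begin{gather*}
B'_\xi(u,v)=d_\gamma\bigl(\bar w^{-2}(u\bar v+\bar uv)-2w\bar w^{-3}\bar u\bar v\bigr)-\varepsilon(\xi)\Lambda(u)\bar v+o(R^{-\beta}),\\
\Lambda(u)=\frac{w''}{\overline{w'}}\,u-\frac{w'^2\,\overline{w''}}{2\,\overline{w'}^{\,3}}\,\bar u .
\end{gather*}
This proves the upper bound. Note that $|\Lambda(u)|\ge|1-\gamma||u|/(2R)$. If $n\le12$, compare two adjacent vertices: up to $o(R^{-1})$, the first term is unchanged and the second changes sign. If $n>12$, the first term dominates. Its trace is $4d_\gamma\bar w^{-2}$ with $d_\gamma>0$, and we choose a direction in which $q\bar w^{-2}$ is real. The lower bound follows in both cases.
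\end{proof}

\section{Goldberg--Coxeter construction}\label{sec:GC}

Let $X$ be a finite $3$-valent graph, cellularly embedded in a closed connected oriented surface $M$ of genus $g\ge2$, whose faces have at least three sides. Make each triangle of the dual triangulation equilateral with side $\sqrt3$. Then $M$ is a flat surface with cone points, and hence a Riemann surface. The cone points, which we call the \emph{defects}, are the centers $p$ of the faces with $n_p\ne6$ sides. By Euler's formula,
\begin{equation}\label{eq:euler}
\sum_p(n_p-6)=12(g-1).
\end{equation}
Put $N=\max n_p\ge7$ and $\nu=12/N<2$.

For $z=k+\ell\omega$, refine the triangular lattice spanned by each dual triangle by the factor $z^{-1}$. The refinements fit together, and their dual graph is $X_z=\GC_{k,\ell}(X)$ \cite[Section 5]{KNO}. It is drawn on the same surface $M$, with mesh $h=1/|z|$. On a fixed disc around a defect $p$ it is isometric to $hY_n$ with $n=n_p$. There we use the coordinates $x$ and $w=x^\gamma$ of $hY_n$, which depend on $z$ only through a rotation, and we write
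\[
r=|x|,\qquad \delta=h/r\le1,\qquad W_j(x)=h^{j\gamma}P_{j\gamma}(x/h).
\]
Proposition \ref{prop:power} gives
\begin{equation}\label{eq:W}
W_j=w^j+O(r^{j\gamma}\delta^\tau).
\end{equation}

Fix a homomorphism $\rho\colon H_1(M,\Z)\to\R^3$, and let $\widetilde M$ be the cover associated with its kernel. We consider maps on $\widetilde M$ with \emph{periods} $\rho$, meaning that a deck transformation $t$ adds the vector $\rho(t)$. Up to translation there is a unique harmonic map $\Phi\colon\widetilde M\to\R^3$ with these periods, and a unique discrete harmonic map $\Phi_z$ on the lift of $X_z$. The latter is the \emph{harmonic realization} \cite{KS}. Below, constants may depend on $X$ and $\rho$ but not on $z$, and $|z|$ is large.

\begin{Prop}\label{prop:expansion}
After a translation, $\Phi_z-\Phi=O(h^\nu)$ outside any fixed neighborhood of the defects. Near a defect, write $\Phi=a_0+\Re\sum_{j\ge1}a_jw^j$ with $a_0\in\R^3$ and $a_j\in\C^3$. Then there are $a_0'=a_0+O(h^\nu)$ and $a_1'=a_1+O(h^\nu)$ such that
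\begin{equation}\label{eq:expansion}
\Phi_z=a_0'+\Re\Bigl(a_1'W_1+a_2W_2+\sum_{j\ge3}a_jw^j\Bigr)+O\bigl(r^{3\gamma}\delta^\tau+h^\nu r^{2\gamma}\bigr).
\end{equation}
\end{Prop}

The proof uses two lemmas. The second follows the compactness method of Avellaneda and Lin \cite{AL}.

\begin{Lem}\label{lem:stable}
Every real function $f$ on $X_z$ satisfies $\max f-\min f\le Ch^{-2}\max|\Delta f|$.
\end{Lem}
\begin{proof}
Otherwise there is a sequence with $h\to0$, $\min f=0$, $\max f=1$ and $h^{-2}\Delta f\to0$ uniformly. By Fact \ref{fact}(a) and (c), a subsequence converges uniformly to a nonconstant harmonic function on the closed surface $M$. This is impossible.
\end{proof}

\begin{Lem}\label{lem:regular}
Suppose $|f|\le1$ and $|\Delta f|\le h^2r^{3\gamma}$ on the unit disc about the apex of $hY_n$. Then $|f-c_0-\Re(c_1W_1)|\le Cr^{2\gamma}$ for some $|c_0|,|c_1|\le C$.
\end{Lem}
\begin{proof}
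Put $\lambda=5\gamma/2$. A harmonic function bounded by $1$ on $|w|<1$ differs from its second Taylor polynomial by $O(\vartheta^{3\gamma})$ on $r\le\vartheta$. Fix $\vartheta<1/2$ so that this is at most $\vartheta^\lambda/4$. By Fact \ref{fact}(c) and \eqref{eq:W}, there is $h_0>0$ with the following property. If $h\le h_0$, every discrete harmonic function bounded by $1$ on the unit disc is within $\vartheta^\lambda/2$, on $r\le\vartheta$, of some
\[
Q=c_0+\Re(c_1W_1+c_2W_2),\qquad |c_j|\le C.
\]

Start from $f_0=f$, and suppose $f_i$ is defined with $\Delta f_i=\Delta f$. On $r\le\vartheta^i$ it is within $C\vartheta^{i(3\gamma+2)}$ of a discrete harmonic function, by Fact \ref{fact}(a). As long as $h\le h_0\vartheta^i$, apply the property above to that function after rescaling, and subtract the resulting $Q_i$ to get $f_{i+1}=f_i-Q_i$. The numbers $A_i=\vartheta^{-i\lambda}\sup_{r\le\vartheta^i}|f_i|$ satisfy $A_{i+1}\le A_i/2+C$, so they are bounded. The coefficient of $W_j$ in $Q_i$ is thus $O(\vartheta^{i(\lambda-j\gamma)})$ for $j=0,1,2$, where $W_0=1$. These bounds are summable. The process stops at a radius comparable to $h$, and every vertex has $r\ge h$. Therefore $|f-\sum Q_i|\le Cr^\lambda$ everywhere. As $W_2=O(r^{2\gamma})$, the lemma follows.
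\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:expansion}]
Choose $J$ with $(J+1)\gamma\ge3\gamma+6$ at every defect. Take smooth radial cut-off functions $\chi_p$, equal to $1$ near $p$ and supported in disjoint discs. Set
\[
\Psi=\widehat\Phi+\sum_p\chi_p\Re\sum_{j=1}^Ja_jE_j,\qquad E_j=W_j-\widehat{w^j}.
\]
Where all $\chi_p$ vanish, $\Delta\Psi=O(h^6)$ by \eqref{eq:hat}. Where $\chi_p=1$, we have $\Psi=a_0+\Re\sum_{j\le J}a_jW_j+\widehat F$ with $F=\Re\sum_{j>J}a_jw^j$. There $\Delta\Psi=O(h^6r^{3\gamma})$, by the rescaled \eqref{eq:hat} if $r\ge10h$, and by the size of $F$ otherwise. On the remaining annuli, $E_j=O(h^\tau)$ and $\Delta E_j=O(h^6)$. So the increments of $E_j$ are $O(h^{1+\tau})$ by Fact \ref{fact}(a) and (b), and the product rule gives $\Delta(\chi_pE_j)=O(h^{2+\tau})$.

Since $\tau\ge\nu$, we have $\Delta\Psi=O(h^{2+\nu})$ everywhere. The difference $\Phi_z-\Psi$ is a function on $X_z$, so it is $O(h^\nu)$ after a translation, by Lemma \ref{lem:stable}. This proves the first assertion. Applying Lemma \ref{lem:regular} to the components of $h^{-\nu}(\Phi_z-\Psi)$, after a fixed rescaling, gives
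\[
\Phi_z-\Psi=c_0+\Re(c_1W_1)+O(h^\nu r^{2\gamma}),\qquad c_0,c_1=O(h^\nu).
\]
Finally use \eqref{eq:W} for $3\le j\le J$, and $\widehat F-F=O(r^{3\gamma}\delta^3)$.
\end{proof}

\section{Convergence of the GC-subdivisions}

In this section $\Phi$ is assumed to be an immersion. We write $\nn,S,H,K$ for its classical invariants, and $\nn_z,S_z,H_z,K_z$ for those of $\Phi_z$. At a defect $p$, let $L$ be the differential of $\Phi$ with respect to $w$. Since $\Phi$ is harmonic, there is $q\in\C$ with
\[
\langle S(p)Lu,Lv\rangle=\Re(quv).
\]
We call $p$ \emph{flat} if $S(p)=0$, that is, if $q=0$.

\subsection{Convergence theorem}

\begin{Thm}\label{thm:main}
For large $|z|$, the realization $\Phi_z$ is nondegenerate at every vertex. It is injective if $\Phi$ is a proper embedding. After a translation, the following hold.
\begin{enumerate}
\item[(i)] $|\Phi_z-\Phi|+|\nn_z-\nn|\le Ch^{6/N}$ at every vertex.
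\item[(ii)] If the defect $p$ nearest to a vertex $x$ is at distance $r$, and $n=n_p$, then
\[
\|S_z(x)-S(x)\|\le C\Bigl\{\bigl(\|S(p)\|+r^{6/n}\bigr)(h/r)^{\min(1,12/n)}+h^{12/N}\Bigr\}.
\]
The same bound holds for $|H_z-H|$ and $|K_z-K|$.
\item[(iii)] For each defect $p$ and each fixed $\xi\in Y_{n_p}$, $u,v\in\C$,
\[
\langle S_z(h\xi)Lu,Lv\rangle=\Re\bigl(qB_\xi(u,v)\bigr)+O(h^{6/N}).
\]
\item[(iv)] The exponent $6/N$ for $|\Phi_z-\Phi|$ cannot be increased. Neither can the exponent $\min(1,12/n)$ at any defect which is not flat.
\end{enumerate}
\end{Thm}

\begin{proof}
At every defect $\gamma,\beta,\tau\ge6/N$, and so
\begin{equation}\label{eq:rate}
r^\gamma\delta^\tau\le r^\gamma\delta^\beta\le Ch^{6/N}.
\end{equation}
Proposition \ref{prop:expansion} and \eqref{eq:W} now give the bound on $|\Phi_z-\Phi|$. We treat the normals and the curvatures in three regions, determined by a small constant $r_1$ and a large constant $m_0$.

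\emph{The region $r\ge r_1$.} Split $\R^3$ into the tangent plane and the normal line of $\Phi$ at $x$. Lemma \ref{lem:compare} applies on a disc of fixed size, with $\eta,\eta'=O(h^\nu)$. With Lemma \ref{lem:graph} it gives nondegeneracy and $|\nn_z-\nn|+\|S_z-S\|=O(h+h^\nu)$.

For $r\le 2r_1$, use instead the splitting $\C\times\R$ at $\Phi(p)$. Then $\Phi=(T_0,U_0)$ with
\[
T_0=Lw+O(r^{2\gamma}),\qquad U_0=\tfrac12\Re(qw^2)+O(r^{3\gamma}).
\]
Move $\Phi_z$ by a rigid motion which takes $a_0'$ to the origin and makes the plane $\{\Re(a_1'w)\mid w\in\C\}$ horizontal. This motion can be chosen within $O(h^\nu)$ of the identity, so it does not affect our claims. Call the result $(T,U)$, and put $A=|q|+r^\gamma$. The term in $W_1$ no longer contributes to $U$. Hence \eqref{eq:expansion} and \eqref{eq:W} give
\begin{equation}\label{eq:TU}
T-T_0=O\bigl(r^\gamma(\delta^\tau+h^\nu)\bigr),\qquad U-U_0=O\bigl(r^{2\gamma}(A\delta^\tau+h^\nu)\bigr),
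\end{equation}
while $U_0=O(Ar^{2\gamma})$.

\emph{The region $m_0h\le r\le r_1$.} Rescale the flat disc of radius $r/2$ about $x$ to unit size. Divide $T,T_0$ by $r^\gamma$ and $U,U_0$ by $r^{2\gamma}$. This preserves Hessians and divides slopes by $r^\gamma$. By \eqref{eq:TU}, Lemma \ref{lem:compare} applies when $m_0$ is large. It yields nondegeneracy and
\[
r^{-\gamma}|\sigma-\sigma_0|+\|G_x-G_0\|\le C(A\delta^\beta+h^\nu).
\]
The inradius in Lemma \ref{lem:graph} is comparable to $r^\gamma\delta$. So by \eqref{eq:c3} the error in that lemma is $O(r^\gamma\delta(A+h^\nu)^2)$. This proves (ii) in this region, and (i) follows from \eqref{eq:rate}.

\emph{The region $r\le m_0h$.} For $\xi$ in any fixed finite set, \eqref{eq:expansion} gives
\begin{align*}
h^{-\gamma}T(h\xi)&=LP_\gamma(\xi)+O(h^\gamma+h^\nu),\\
h^{-2\gamma}U(h\xi)&=\tfrac12\Re\bigl(qP_{2\gamma}(\xi)\bigr)+O(h^\gamma+h^\nu).
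\end{align*}
By Proposition \ref{prop:tutte}, $T$ is nondegenerate and orientation preserving there. Moreover $\sigma=O(h^\gamma)$ and $G_{h\xi}(Lu,Lv)=\Re(qB_\xi(u,v))+O(h^\gamma+h^\nu)$. Lemma \ref{lem:graph} gives (iii) with the error $O(h^\gamma+h^\nu)$, and hence (i) and (ii) in this last region. In particular $S_z$ is bounded, so the estimates for $H_z$ and $K_z$ follow.

\emph{Optimality.} Take a defect with $n=N$, so that $\gamma<1$. The increment of $\Phi_z-\Phi$ along the edge from $h$ to $h\omega$ is $(P_\gamma(1)-1)h^\gamma L(e^{\ii\theta}-1)+o(h^\gamma)$. The function $P_\gamma(1)=2^{1-\gamma}\Gamma(1+\gamma)$ is strictly log-convex and equals $1$ at $\gamma=1,2$. So it exceeds $1$ here, which proves the first part of (iv). If (ii) held with an exponent $\beta'>\beta$, then letting $h\to0$ in (iii) would give $\|\Re(qB'_\xi)\|\le C|\xi|^{-\beta'}$, contrary to Proposition \ref{prop:decay}.

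\emph{Injectivity.} Suppose that $\Phi$ is a proper embedding, and that $\Phi_z(x_z)=\Phi_z(y_z)$ for distinct points of the graph along a sequence. By periodicity and (i), we may assume that $x_z$ and $y_z$ tend to the same point $p$.

Let $p$ be a defect. The function $T-LW_1$ is discrete harmonic and $O(r^\gamma(r^\gamma+h^\nu))$. The increments of $W_1$ along edges are comparable to $r^\gamma\delta$, by Proposition \ref{prop:tutte} and \eqref{eq:Q}. So by Fact \ref{fact}(b), the increments of $T-LW_1$ are at most $C(r^\gamma+h^\nu)$ times those of $W_1$. The faces of $P_\gamma$ are convex, and their shapes tend to the regular hexagon at infinity. We may therefore replace each chord of the segment $[W_1(x_z),W_1(y_z)]$ by an arc of the boundary of the face it crosses, increasing the length by a bounded factor. Summing increments along the resulting path gives
\[
|T(x_z)-T(y_z)|\ge\bigl(\|L^{-1}\|^{-1}-o(1)\bigr)|W_1(x_z)-W_1(y_z)|>0,
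\]
a contradiction. If $p$ is not a defect, the same argument applies with the flat coordinate in place of $W_1$, using \eqref{eq:D}.
\end{proof}

\begin{Cor}\label{cor:ring}
Suppose $q\ne0$, and put $\psi_j=\arg q+2j\theta$. At the vertex $h\omega^j$ of the $n$-gon around $p$,
\begin{equation}\label{eq:K}
K_z/K(p)=b_{11}b_{22}\cos^2\psi_j+b_{12}b_{21}\sin^2\psi_j+O(h^{6/N}).
\end{equation}
If $\Phi$ is conformal, with principal curvatures $\pm\kappa$ at $p$, $\kappa>0$, then
\begin{equation}\label{eq:H}
H_z=\frac{\kappa}{6}\,\frac{\Gamma(1+12/n)}{\Gamma(1+6/n)^2}\Bigl(4\cos^2\frac{2\pi}n-1\Bigr)\cos\psi_j+O(h^{6/N}).
\end{equation}
\end{Cor}
\begin{proof}
By Proposition \ref{prop:ring}, the matrix of $\Re(qB_{\omega^j})$ in the basis $e^{\ii j\theta},\ii e^{\ii j\theta}$ is
\[
|q|\begin{pmatrix}b_{11}\cos\psi_j&-b_{12}\sin\psi_j\\-b_{21}\sin\psi_j&-b_{22}\cos\psi_j\end{pmatrix}.
\]
For $\Re(quv)$, replace all $b_{ij}$ by $1$. Now take determinants and traces, and use $b_{11}-b_{22}=\frac23b(4c^2-1)$.
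\end{proof}

\subsection{Uniform convergence of the curvatures}

\begin{Thm}\label{thm:criterion}
Along any sequence with $|z|\to\infty$, the following are equivalent: {\upshape(a)} $\max\|S_z-S\|\to0$; {\upshape(b)} $\max|K_z-K|\to0$; {\upshape(c)} every defect is flat. When they hold, the errors in $S$, $H$ and $K$ are $O(h^{6/N})$ uniformly.
\end{Thm}
\begin{proof}
Theorem \ref{thm:main}(ii) and \eqref{eq:rate} show that (c) implies (a) with the stated rate, and (a) implies (b). Suppose that (b) holds and $q\ne0$ at some defect. Pass to a subsequence along which $\arg q$ converges. By \eqref{eq:K}, the limiting angles satisfy
\begin{equation}\label{eq:one}
b_{11}b_{22}\cos^2\psi_j+b_{12}b_{21}\sin^2\psi_j=1\qquad\text{for all }j,
\end{equation}
where $b_{11}b_{22}=\frac13b^2(\sin\theta+\sin2\theta)^2$.

If $n=4$, then $b_{21}=0$ and $b_{11}b_{22}=256/(27\pi^2)<1$, a contradiction. If $n=8$, adding \eqref{eq:one} for $j=0,1$ gives $b_{11}b_{22}+b_{12}b_{21}=2$. But these two products are $0.601\ldots$ and $1.318\ldots$.

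For all other $n$, the numbers $e^{2\ii\psi_j}$ take at least three values, so $\cos^2\psi_j$ is not constant. Then \eqref{eq:one} forces $b\,|\sin\theta+\sin2\theta|=\sqrt3$. For $n=3$ the left side is zero. The formula $b=\frac1{2\pi}\int_0^\pi|2\cos t|^{2\gamma}dt$ shows that $b$ is log-convex in $\gamma$. Hence $b\le2^{\gamma-1}$ for $\gamma\le1$, and $b\ge2^{\gamma-1}$ for $\gamma\ge1$. For $n=5$ the left side thus exceeds $1.14\cdot1.53>\sqrt3$, and for $n\ge7$ it is less than $0.91\cdot1.79<\sqrt3$.
\end{proof}

\begin{Cor}\label{cor:eight}
If all faces of $X$ have at most eight sides, then $K_z$ does not converge uniformly to $K$.
\end{Cor}
\begin{proof}
The flat points are the zeros of $\langle\Phi_{ww},\nn\rangle dw^2$, a smooth section of a line bundle of degree $4g-4$. At such a point, the normal component of $\Phi$ is not constant, since otherwise $d\Phi$ would trivialize $TM$. So it has a leading term $\Re(aw^j)$ with $a\neq0$ and $j\ge3$. The section is then $\frac12j(j-1)aw^{j-2}+O(|w|^{j-1})$, and the zero is isolated with positive index. Hence there are at most $4(g-1)$ flat points. By \eqref{eq:euler}, there are at least $6(g-1)$ defects.
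\end{proof}

\section{Triply periodic minimal surfaces}\label{sec:minimal}

\subsection{Convergence of the Mackay crystal}
Let $\Sigma$ be the Schwarz $P$ surface with period lattice $\Z^3$; see \cite{Me,Ro} for the classical facts used here. Its mirror planes and straight lines cut it into triangles with angles $\pi/2$, $\pi/4$, $\pi/6$. Each triangle is a fundamental domain for the group $\mathcal G$ generated by the two reflections and the half-turn in its sides. The Mackay graph is a $\mathcal G$-invariant graph on $\Sigma$, made of hexagons and octagons \cite[Section 4.4]{KNO}. The octagons surround the corners of angle $\pi/4$, and each of the eight triangles at such a corner contains one vertex of the octagon in its interior.

Let $X$ be its quotient by $\Z^3$, and let $\rho$ be the periods of $\Sigma$. The elements of $\mathcal G$ preserving the orientation of $\Sigma$ act on every $X_z$, and their linear parts act irreducibly on $\R^3$. By uniqueness of the harmonic realization, they preserve $\sum_e\Phi_z(e)\otimes\Phi_z(e)$, the sum being over the edges of $X_z$. This tensor is therefore scalar. So $\Phi_z$ is the standard realization \cite{KS}, which is the one computed in \cite[Section 6.3]{KNO}.

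\begin{Thm}\label{thm:mackay}
For large $|z|$, the standard realizations of the subdivisions $\GC_{k,\ell}$ of the Mackay crystal are embedded. They converge to $\Sigma$, together with their normals, at the rate $O(|z|^{-3/4})$. Their curvatures converge at the rate $O(|z|^{-1})$ on compact sets avoiding the centers of the octagons.

Put $\kappa=2\pi/\AGM(1,2)$. For $\GC_{k,0}$, at every vertex of every octagon,
\[
\lim_{k\to\infty}|H_k|=\frac{(2\pi)^{3/2}}{9\,\Gamma(3/4)^2\AGM(1,2)}\approx0.79995,
\]
and $\lim K_k=-\frac12(b_{11}b_{22}+b_{12}b_{21})\kappa^2\approx-17.859$, where $n=8$. At the limit point, $\Sigma$ has $H=0$ and $K=-\kappa^2\approx-18.602$.
\end{Thm}
\begin{proof}
The group $\mathcal G$ acts by isometries on the flat surface $\widetilde M$. A fundamental triangle is bounded by arcs fixed by the three generators, which act anticonformally. Map it conformally onto the corresponding triangle of $\Sigma$, corners to corners. By Schwarz reflection this extends to a $\mathcal G$-equivariant conformal homeomorphism $\widetilde M\to\Sigma$. It has periods $\rho$, and it is harmonic because $\Sigma$ is minimal. Hence it is $\Phi$, and Theorem \ref{thm:main} applies with $N=8$.

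In suitable axes, $\Sigma$ is given by
\[
\lambda\Re\int\frac{(1-\zeta^2,\ \ii(1+\zeta^2),\ 2\zeta)}{\sqrt{1+14\zeta^4+\zeta^8}}\,d\zeta .
\]
Here $\zeta=0$ is the center of an octagon, and the principal curvatures there are $\pm2/\lambda$. The segment $0\le\zeta\le1$ is a mirror arc between two neighboring centers, such as $(0,\frac14,\frac12)$ and $(\frac14,0,\frac12)$ in cubic coordinates. Its displacement along the initial normal is $1/4$. By Gauss's formula for the $\AGM$,
\[
\frac14=\lambda\int_0^1\frac{dt}{\sqrt{1+14t^2+t^4}}=\frac{\pi\lambda}{4\AGM(2+\sqrt3,2-\sqrt3)}=\frac{\pi\lambda}{4\AGM(1,2)} .
\]
Thus $2/\lambda=\kappa$.

For $\ell=0$, the eight equally spaced vertices of an octagon lie on the same rays from its center as those of $X$. By symmetry these rays bisect the corners of the eight triangles. Mirror curves are curvature lines, so $\psi_j\equiv\pi/4\pmod{\pi/2}$. Apply Corollary \ref{cor:ring} with $n=8$, for which $b=2\sqrt\pi/(3\Gamma(3/4)^2)$.
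\end{proof}

\begin{Rem}
The values of $\max|H_k|$ in \cite[Table 2]{KNO} for $k=10,16,20$ are $0.786866$, $0.793424$, $0.795268$, and are reported to be attained on the octagons. Their distances from our limit, multiplied by $k^{3/2}$, are about $0.414$, $0.418$, $0.419$, which is a check on the constant. We have not proved that the maximum stays on the octagons for all $k$. The Gauss curvatures listed in that table tend to zero; this is incompatible with Theorem \ref{thm:mackay} unless they are normalized differently.
\end{Rem}

\subsection{The $P$, $D$ and gyroid surfaces}

\begin{Prop}\label{prop:PDG}
There is a graph $X$ of genus three, with four hexagons and four dodecagons, whose subdivisions converge, for suitable periods $\rho$, to each of the $P$, $D$ and gyroid surfaces. The errors in $\Phi$, $\nn$, $H$ and $K$ are $O(|z|^{-1/2})$ uniformly over all vertices.
\end{Prop}
\begin{proof}
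The dual of the truncated tetrahedron has four vertices of degree three and four of degree six. Its equilateral structure is a Riemann sphere with a conformal action of the tetrahedral group, which we may take to act by rotations. The eight vertices are the points with stabilizer of order three, so they form a cube. Let $M$ be the double cover branched at these points, and $X$ the lift of the truncated tetrahedron. Then $M$ is the curve $y^2=1+14\zeta^4+\zeta^8$. This curve conformally parametrizes all three surfaces, with Gauss map $\zeta$ \cite{Ro}. The centers of the dodecagons are branch points of $\zeta$, and hence flat. Apply Theorems \ref{thm:main} and \ref{thm:criterion} with $N=12$.
\end{proof}

\subsection{Arbitrary minimal surfaces}
Only countably many conformal structures arise from finite graphs $X$. To reach every minimal surface, we let $X$ vary and gather its defects near the flat points. The rational approximation in the proof is the usual argument for the density of square-tiled surfaces, applied to triangles.

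\begin{Thm}\label{thm:all}
Let $\Phi\colon\widetilde M\to\R^3$ be a nonplanar triply periodic minimal immersion, with compact oriented quotient $M$ of genus $g$, and let $\epsilon>0$. There is a $3$-valent graph $X$ on $M$, with $\epsilon$-dense vertices, whose faces are hexagons and exactly $12(g-1)$ heptagons, with the following property. Its harmonic realization $\Phi_X$ with the periods of $\Phi$, suitably translated, is nondegenerate and satisfies
\[
|\Phi_X-\Phi|+|\nn_X-\nn|+\|S_X-S\|+|H_X|+|K_X-K|<\epsilon
\]
at every vertex. If $\Phi$ is an embedding, then $\Phi_X$ is injective.
\end{Thm}
\begin{proof}
Fix $\epsilon'>0$. The Hopf differential $Q=\langle\Phi_{ww},\nn\rangle dw^2$ is holomorphic and nonzero, and vanishes exactly at the flat points. The sixth power of the canonical bundle has no base points, so by Bertini's theorem a generic holomorphic sextic differential has only simple zeros. Choose such a differential $\Omega$ so close to $Q^3$ that $\|S\|<\epsilon'$ at all its $12(g-1)$ zeros. The conformal metric $|\Omega|^{1/3}$ is flat, with cone angle $7\pi/3$ at each zero. The coordinates $x$ with $dx^6=\Omega$ differ by translations and by multiplication by powers of $\omega$.

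Take a geodesic triangulation having all cone points among its vertices, and develop each triangle in such a coordinate. The edge vectors satisfy a homogeneous linear system over $\mathbb Q(\omega)$: they sum to zero in each triangle, and glued edges differ by prescribed powers of $\omega$. Solutions with entries in $\mathbb Q(\omega)$ are dense among all complex solutions. They yield flat surfaces $M_m$ and piecewise affine homeomorphisms $f_m\colon M\to M_m$ whose bi-Lipschitz constants tend to $1$. Cone angles are multiples of $\pi/3$, so they are unchanged for large $m$. Rescale $M_m$ so that its edge vectors lie in $\Z[\omega]$. The triangular lattices drawn in its triangles then match along the edges. Thus $M_m$ is, up to scale, the surface of Section \ref{sec:GC} for a graph $X^{(m)}$ made of hexagons and $12(g-1)$ heptagons.

Let $\Phi^{(m)}$ be the harmonic map of $\widetilde M_m$ with the periods of $\Phi$, normalized at a base point. Its energy is at most that of $\Phi\circ f_m^{-1}$, and so is bounded. Cover $M$ by finitely many discs with coordinates $w$, each being a flat coordinate or its $6/7$-th power. The corresponding coordinates $w_m$ on the unscaled $M_m$ satisfy $w_m\circ f_m\to w$ uniformly. The maps $\Phi^{(m)}\circ w_m^{-1}$ are harmonic with bounded energy, so a subsequence converges with all derivatives on smaller discs. The limits form a harmonic map with the periods of $\Phi$, which is $\Phi$ by uniqueness.

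We may therefore fix $m$ such that $\Phi^{(m)}$ is an immersion, and an embedding if $\Phi$ is, whose position, normal and Weingarten map $S^{(m)}$ are within $\epsilon'$ of those of $\Phi$ under $f_m$. Since $\Phi$ is conformal, we may also assume $\|L\|\|L^{-1}\|\le2$ at each defect $p$. Note that $\|S^{(m)}(p)\|<2\epsilon'$.

Apply Theorem \ref{thm:main} to $X^{(m)}$, and let $R$ be large. At distance at least $Rh$ from the defects, part (ii) bounds $\|S_z-S^{(m)}\|$ by $C(R^{-1}+h^{12/7})$. At the other vertices, part (iii) bounds it by $C_7\epsilon'+o(1)$. Here $C_7$ is an absolute constant, because $\sup_{\xi\in Y_7}\|B_\xi\|<\infty$ by Proposition \ref{prop:decay}. Letting $|z|\to\infty$ and then $R\to\infty$, we get
\[
\limsup_{|z|\to\infty}\ \max\|S_z-S^{(m)}\|\le C_7\epsilon'.
\]
Choose $\epsilon'$ small in terms of $\epsilon$ and $\Phi$, and then $|z|$ large. The graph $X=f_m^{-1}(X^{(m)}_z)$ has the required properties.
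\end{proof}

\end{document}
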